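# Volatility estimation under one-sided errors: arbitrary volatility and the exact minimax constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the quadratic variation of a semimartingale from a point process observed above its graph. A linear correction to the squared differences of local minima gives a closed-form estimator with the optimal rate $n^{-1/3}$. It needs no regularity of the volatility, allows jumps of any activity, and does not use the intensity of the points, which may be random. For a continuous boundary we prove a feasible stable central limit theorem at this rate. We then determine the exact local minimax risk over all predictable volatilities and intensities. It equals $\kappa n^{-2/3}\int_0^1\sigma_t^{10/3}\lambda_t^{-2/3}dt$, where the universal constant $\kappa$ is the value of a partially observed tracking problem.

## 1. Introduction

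Ask quotes in a limit order book can be viewed as points scattered above the graph of an efficient log-price $X$. Bibinger, Jirak and Reiß [4] asked how well the quadratic variation of this hidden boundary can be recovered, and found the minimax rate $n^{-1/3}$. Their estimator treats the volatility as locally constant and inverts a nonlinear moment function $\Psi$, which has to be simulated. It requires a known intensity, and a volatility which is itself a semimartingale and stays away from zero. The limit distribution was left open, and their lower bound identifies no constant. We remove these conditions, obtain confidence intervals at the optimal rate, and find the exact asymptotic minimax risk.

On a filtered probability space, let $\Pi=\sum_j\delta_{(T_j,U_j)}$ be an $(\mathcal F_t)$-Poisson random measure of unit intensity on $[0,1]\times(0,\infty)$. Let $\lambda>0$ be predictable with integrable paths, and suppose that $X$ does not jump at any $T_j$. We observe the point process $N$ formed by
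$$(T_j,Y_j),\qquad Y_j=X_{T_j}+\frac{U_j}{n\lambda_{T_j}}.\tag{1.1}$$
Its compensator is $n\lambda_t\mathbf 1(y\ge X_{t-})\,dy\,dt$. If $\lambda$ is constant and $\Pi$ is independent of $X$, this is the Poisson model of [4]. In general, volatility and intensity may react to past prices and quotes. For the sharp results we take
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s\tag{1.2}$$
with predictable coefficients.

Our estimators are built from *trackers*. These are observable processes $A$ which follow $X$ by jumping at the times $T_j$. Each tracker yields an estimator whose error, apart from drift and two boundary terms, is a martingale for every volatility and every intensity. Minimising its variance leads to
$$\kappa=4\lim_{T\to\infty}\frac1T\inf_A\mathbb E\Big[\int_0^T(W_t-A_t)^2dt+\sum_{T_j\le T}(Y_j-W_{T_j})^2(\Delta A_{T_j})^2\Big],\tag{1.3}$$
where the points have unit intensity above a standard Brownian motion $W$. The main result, Theorem 4.1, shows that no estimator of any kind does better. Near given functions $\sigma,\lambda$ the minimax mean squared error is asymptotically
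$$\kappa\,n^{-2/3}\int_0^1\sigma_t^{10/3}\lambda_t^{-2/3}\,dt .$$
Theorem 3.4 provides estimators which come arbitrarily close to this variance without knowing $\sigma$ or $\lambda$.

For centred noise the corresponding theory is classical. The rate is $n^{-1/4}$ [7], pre-averaging attains it for general volatility [8], and Reiß [12] found the efficient variance under Gaussian noise. For one-sided noise, Bibinger [1] proved central limit theorems for spot volatility at almost optimal rates, using bins long enough to suppress the noise. Jump tests are developed in [3], and a general tail parameter is introduced in [2]. To our knowledge, neither a central limit theorem at rate $n^{-1/3}$ nor a sharp constant has been published.

Several ideas below have precedents. Reiß and Selk [13] use martingale stopping to estimate linear functionals of a Hölder boundary without bias. Efficient prices are recovered at stopping times in [14] and from order flow intensities in [5], in different models. Our correction term plays the role of Zhou's autocovariance correction [16]. The lower bound uses the duality between scores and influence functions [15].

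Section 2 presents the explicit estimator and its rate. Section 3 introduces trackers and states the central limit theorem. Section 4 gives the minimax theorem, and Section 5 discusses its scope. The longer proofs are in the Appendix. Throughout, $C$ and $c$ are positive constants which may change from line to line.

## 2. Volatility estimation based on corrected local minima

Put $h=n^{-2/3}$ and $k_n=\lfloor 1/h\rfloor$, with $n\ge8$. Let $m_k$ be the lowest observation in the bin $[kh,(k+1)h)$. On bin $k\ge1$ consider the rising curve
$$L_t=m_{k-1}+\sqrt h\,(k+1-t/h)^{-2}.\tag{2.1}$$
Let $(\tau_k,Y_k^*)$ be the first point of the bin which lies below this curve. Given its time and the past, $Y^*_k$ is uniform between $X_{\tau_k}$ and $L_{\tau_k}$. Hence
$$Z_k=2Y_k^*-L_{\tau_k}$$
is an unbiased measurement of $X_{\tau_k}$, whatever $\lambda$ is. Define
$$\widehat{QV}_n=\sum_{k=1}^{k_n-3}\Big((m_k-m_{k-1})^2+2(m_k-m_{k-1})(Z_{k+2}-m_k)\Big).\tag{2.2}$$
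The squared differences are those used in [4]. The second term takes the place of $\Psi^{-1}$.

**Theorem 2.1.** *Let $X=X_0+\int b\,dt+M$, where $M$ is a square-integrable martingale, possibly with jumps. Suppose that $|b|\le C_0$, $d\langle M\rangle_t\le C_0^2\,dt$ and $\lambda\ge1/C_0$. Then*
$$\mathbb E\big|\widehat{QV}_n-[X]_1\big|\le Cn^{-1/3},$$
*where $C$ depends only on $C_0$.*

By localisation [9, Section 4.4.1], the error is $O_{\mathbb P}(n^{-1/3})$ for Itô semimartingales with locally bounded characteristics, with no restriction on the jump activity.

From now on we work in **microscopic units** unless stated otherwise: time is divided by $h$ and prices by $\sqrt h$. Then (1.1) holds with $n=1$ on the horizon $[0,1/h]$. The coefficients $\sigma,\lambda$ keep their values, the drift is multiplied by $\sqrt h$, and quadratic variations are divided by $h$.

*Proof.* Set
$$O_k=\sup_{k-1\le t\le k+1}|X_t-X_{k-1}|,\qquad \Gamma_k=O_k+|m_{k-1}-X_{k-1}|+(L_{\tau_k}-m_{k-1}).$$
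Doob's inequality gives $\mathbb E[O_k^2\mid\mathcal F_{k-1}]\le C$. Also $|m_{k-1}-X_{k-1}|\le O_k+C_0E$, where $E$, the smallest mark $U_j$ in bin $k-1$, is standard exponential.

Let $z\ge4$. The times at which $z/4\le L_t-m_{k-1}\le z$ form an interval of length $z^{-1/2}$. If $16O_k\le z$, then $L_t-X_t\ge z/8$ on this interval, so any mark below $z/(8C_0)$ there produces a point under the curve. Thus
$$\mathbb P(L_{\tau_k}-m_{k-1}>z\mid\mathcal F_{k-1})\le\mathbb P(16O_k>z\mid\mathcal F_{k-1})+e^{-c\sqrt z}.\tag{2.3}$$
In particular $\tau_k$ exists almost surely, and
$$\mathbb E[\Gamma_k^2\mid\mathcal F_{k-1}]\le C,\qquad |Z_k-X_{\tau_k}|\le L_{\tau_k}-X_{\tau_k}\le\Gamma_k.\tag{2.4}$$
Since $\int_x^L(2y-L-x)\,dy=0$, the compensation formula yields $\mathbb E[Z_k-X_{\tau_k}\mid\mathcal F_k]=0$. With $e_k=X_{k+1}-m_k$ and optional stopping we obtain
$$\mathbb Ee_k^2\le C,\quad \mathbb E[(Z_{k+2}-X_{k+1})^2\mid\mathcal F_{k+1}]\le C,\quad \big|\mathbb E[Z_{k+2}-X_{k+1}\mid\mathcal F_{k+1}]\big|\le C\sqrt h.\tag{2.5}$$

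The $k$th summand of (2.2) equals $(X_{k+1}-m_{k-1})^2-e_k^2+2(m_k-m_{k-1})(Z_{k+2}-X_{k+1})$. By Itô's formula the whole sum is
$$[X]_{k_n-2}-[X]_1+e_0^2-e_{k_n-3}^2+2\sum_k\int_k^{k+1}(X_{t-}-m_{k-1})\,dX_t+2\sum_k(m_k-m_{k-1})(Z_{k+2}-X_{k+1}).$$
The drift and the conditional means in (2.5) contribute $O(k_n\sqrt h)$ in $L^1$. After their removal, both sums consist of martingale differences with bounded second moments, if even and odd $k$ are taken separately. The remaining terms, including the omitted parts of $[X]$, are $O(1)$ in $L^1$. The error is therefore $O(h^{-1/2})$, which is $O(\sqrt h)$ in the original units. ∎

Only (2.5) and the $\mathcal F_{k+1}$-measurability of $m_k,Z_k$ were used in the last step. These properties are preserved by sums and differences. So polarisation estimates the covariation of two assets at the same rate, without synchronising their quotes. The estimator also works in the regression model of [4], with an unknown noise law.

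**Corollary 2.2.** *Let $X$ satisfy (1.2) with bounded $b,\sigma$, and observe $X_{i/n}+\varepsilon_i$, $0\le i\le n$. Let the $\varepsilon_i\ge0$ be i.i.d., independent of $X$, with a density that is positive and Lipschitz on some $[0,x_0]$. Put $Z_k=m_k$ if no observation lies below the curve. Then $\widehat{QV}_n-[X]_1=O_{\mathbb P}(n^{-1/3})$.*

*Proof.* Let $\mathcal F_t$ also contain the errors before time $t$, and put $x_n=x_0n^{1/3}$. Modify the statistics as follows. In $m_k$, cap the rescaled errors at $x_n$. If a design point with $L-X>x_n$, or the end of the bin, is reached without an earlier hit, stop there and let $Z_k$ be the value of $X$.

For $4\le z\le x_n$ and large $n$, the interval used for (2.3) contains at least $z^{-1/2}n^{1/3}/2$ design points. Each has an error below $z/8$ with probability at least $czn^{-1/3}$. So (2.3) persists in this range, and likewise the smallest capped error in a bin has exponential tails. This gives the first two bounds of (2.5). It also shows that, with probability tending to one, no statistic is modified.

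Given a hit with gap $D=L-X\le x_n$, the Lipschitz condition gives $|\mathbb E[2\varepsilon-D\mid\varepsilon\le D]|\le C\sqrt h\,D^2$. The third bound follows. ∎

## 3. The limit distribution of the estimator

**Assumption 3.1.** $X$ satisfies (1.2) with $|b|\le C_0$, $0\le\sigma\le C_0$ and $1/C_0\le\lambda\le C_0$, for some unknown $C_0$.

We write $\vartheta_t=(\sigma_t,\lambda_t)$. The model with constant coefficients $\vartheta$ and no drift is denoted by $\mathbb P_\vartheta$.

A **tracker** is a process
$$A_t=A_0+\sum_{T_j\le t}a_{T_j}(Y_j),$$
where $A_0$ is known at the start and $a_t(y)$ is a Borel function of $t$, $y$ and the points before time $t$. We require that, almost surely on each finite horizon, $a$ is bounded and vanishes for large $y$. With $g_t(y)=\int_y^\infty a_t(z)\,dz$, define the statistic
$$Q_t(A)=\sum_{T_j\le t}\Big((Y_j-A_{T_j-})^2-(Y_j-A_{T_j})^2-2g_{T_j}(Y_j)\Big).$$

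**Proposition 3.2.** *Under Assumption 3.1, every tracker satisfies*
$$Q_t(A)-[X]_t=(X_0-A_0)^2-(X_t-A_t)^2+2\int_0^t(X_s-A_{s-})\,dX_s+D_t,\tag{3.1}$$
*where $D$ is a purely discontinuous local martingale with*
$$\langle D\rangle_t=4\int_0^t\int_{X_s}^\infty(y-X_s)^2a_s(y)^2\,\lambda_s\,dy\,ds.$$

*Proof.* Itô's formula for $(X-A)^2$ gives (3.1) with
$$D_t=2\sum_{T_j\le t}\big((Y_j-X_{T_j})a_{T_j}(Y_j)-g_{T_j}(Y_j)\big).$$
Because $g'=-a$,
$$(y-x)a-g=-\partial_y\big((y-x)g\big),\qquad \big((y-x)a-g\big)^2=(y-x)^2a^2+\partial_y\big((y-x)g^2\big).\tag{3.2}$$
Both derivatives integrate to zero over $y\in[x,\infty)$. ∎

The variance of the martingale $2\int(X-A_-)\sigma\,dW+D$ at time $T$ is thus $4J_T(A)$, where $J_T(A)=\mathbb E\,\mathcal C_T(A)$ is the expectation of the **cost**
$$\mathcal C_T(A)=\int_0^T\sigma_t^2(X_t-A_t)^2dt+\sum_{T_j\le T}(Y_j-X_{T_j})^2(\Delta A_{T_j})^2 .$$
Let $v(T)=\inf_AJ_T(A)$ for $\sigma=\lambda=1$, $b=0$ and $X_0=0$. Then (1.3) reads $\kappa=4\lim v(T)/T$.

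We need trackers with finite memory. Call a tracker **$R$-bounded** if it stays in $[-R,R]$, depends only on the points of height at most $R$, and jumps only at these. A **scheme** consists of a period $p\in\mathbb N$ and, if $p>3$, a tracker $B$ on $[0,p-3]$ with $B_0=0$ which is $R$-bounded for some $R$. It defines a tracker $A$ on $[3,\infty)$, starting from $A_3=m_0$, by these rules:

- At each time $\tau_{kp+2}$, it jumps to $m_{kp}$.
- If $p>3$, it equals $m_{kp}+B$ on $(kp+3,(k+1)p]$, where $B$ is fed with the points $(T_j-kp-3,\,Y_j-m_{kp})$.
- Otherwise it is constant.

For $p=1$, the statistic $Q(A)$ is exactly the sum in (2.2). The cycles of the scheme are $I_k=(t_k,t_{k+1}]$ with $t_k=kp+3$. Let $\Sigma(\vartheta)$ be $4/p$ times the expected cost of one cycle under $\mathbb P_\vartheta$.

**Proposition 3.3.** *The limit (1.3) exists, and $0<\kappa<\infty$. For all $\vartheta\in(0,\infty)^2$ and $\epsilon>0$ there is a scheme with $\Sigma(\vartheta)<(\kappa+\epsilon)\sigma^{10/3}\lambda^{-2/3}$.*

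The final estimator chooses among finitely many schemes $A=(A^1,\dots,A^d)^\top$ according to their estimated variances. It also removes the mean of $X-A$, which would otherwise correlate the error with $W$. The choice $d=p=1$ gives a fully explicit version.

Let $p$ now be a common multiple of the periods, with cycles $I_k$ as above. Let $\xi_k\in\mathbb R^d$ collect the increments of $Q(A^i)$ over $I_k$, and put $\eta_k^i=\int_{I_k}(Z_{t_{k+1}}-A^i_t)\,dt$. Group all complete cycles into consecutive blocks $\mathcal B_1,\mathcal B_2,\dots$, each containing between $\lfloor h^{-3/4}\rfloor$ and $2\lfloor h^{-3/4}\rfloor$ cycles. Define $\hat\beta_l$, $\hat c_l$ and $\hat\Sigma_l$ as $1/p$ times the averages of
$$\eta_k,\qquad \xi_k^1,\qquad \sum_{|j|\le3}\xi_k(\xi_{k+j}-\xi_{k+4})^\top\tag{3.3}$$
over $\mathcal B_l$, omitting its first and last four cycles. Put $\hat\beta_0=0$ and $\hat\Sigma_0=0$.

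Fix $\gamma>0$. For a matrix $\Sigma$, let $w(\Sigma)$ be the probability vector with entries proportional to $(\gamma+\min_j\Sigma_{jj}-\Sigma_{ii})_+$. Set $w_l=w(\hat\Sigma_{l-1})$ and $\beta_l=w_l^\top\hat\beta_{l-1}$. Writing $\Delta_l$ for increments over $\mathcal B_l$ and $|\mathcal B_l|$ for its duration, define
$$\widehat{IV}_n=h\sum_lw_l^\top\big(\Delta_lQ(A)-2\beta_l\Delta_lA\big),\qquad \hat V_n=h\sum_l|\mathcal B_l|\big(w_l^\top\hat\Sigma_lw_l-4\hat c_l\beta_l^2\big).$$

**Theorem 3.4.** *Grant Assumption 3.1.*

*(i) There is a continuous function $\phi\ge0$, determined by the schemes and $\gamma$ and positive for $\sigma>0$, such that in the original units*
$$n^{1/3}\Big(\widehat{IV}_n-\int_0^1\sigma_t^2\,dt\Big)\longrightarrow\sqrt V\,\mathcal N\quad\text{stably},\qquad V=\int_0^1\phi(\sigma_t,\lambda_t)\,dt .$$
*Here $\mathcal N$ is standard normal and independent of $\mathcal F$. Moreover $\hat V_n\to V$ in probability. So the studentised error is asymptotically standard normal on $\{[X]_1>0\}$.*

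*(ii) For every compact $\Theta\subset(0,\infty)^2$ and $\epsilon>0$, the schemes and $\gamma$ can be chosen so that*
$$\phi(\sigma,\lambda)\le(\kappa+\epsilon)\,\sigma^{10/3}\lambda^{-2/3}\quad\text{on }\Theta .$$

No path regularity of $\sigma$ or $\lambda$ is needed. The reason is that (3.1) is exact. Local constancy is used only to identify the variance, where no rate of approximation is required.

## 4. Lower bound for the asymptotic risk

Let $\sigma^\circ,\lambda^\circ$ be continuous positive functions on $[0,1]$. Let $\mathcal M_\delta$ be the class of all models (1.1)–(1.2) in which $|b|$, $|\sigma-\sigma^\circ|$ and $|\lambda-\lambda^\circ|$ are bounded by $\delta$. In the original units, put
$$\mathcal R_n(\delta)=\inf_{\hat I}\ \sup_{\mathcal M_\delta}\ \mathbb E\Big(\hat I-\int_0^1\sigma_t^2\,dt\Big)^2,$$
where the infimum is over all estimators based on $N$.

**Theorem 4.1.** *With $\kappa$ from (1.3),*
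$$\lim_{\delta\downarrow0}\liminf_{n\to\infty}n^{2/3}\mathcal R_n(\delta)=\lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{2/3}\mathcal R_n(\delta)=\kappa\int_0^1(\sigma_t^\circ)^{10/3}(\lambda_t^\circ)^{-2/3}dt .$$

The lower bound is obtained by concatenating independent copies of the following microscopic experiment.

**Proposition 4.2.** *For every $\kappa'\in(0,\kappa)$ there are $T>0$ and models $\mathbb Q_\epsilon$ on $[0,T]$, defined for small $|\epsilon|$, with $X_0=0$, $b=0$, $\lambda=1$ and $|\sigma-1|\le C|\epsilon|$, such that:*

1. *$(N,X_T)$ is obtained from a statistic $O$ by a randomisation not depending on $\epsilon$;*
2. *the law of $O$ has density $1+\epsilon S$ with respect to its law under $\mathbb Q_0$, with $S$ bounded;*
3. *$\mathbb E_\epsilon[X]_T=T+\epsilon\iota$, where $\iota^2\ge\kappa'\,T\,\mathbb E_0S^2>0$.*

Appendix B proves this in three steps. First we perturb $\sigma^2$ by a test function divided by the filtering density, which makes the likelihood exactly linear in $\epsilon$. These perturbations force the conditional expectation of the efficient influence function to be a parabola in the current price. Finally, the backward equation shows that the vertex of this parabola is essentially a tracker, whose cost is at most a quarter of the variance of the influence function.

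## 5. Discussion

Without smoothness of the volatility, estimation from one-sided data is asymptotically a control problem. One has to follow the boundary closely, and to move at points which are likely to lie near it. The bound $\kappa\int\sigma^{10/3}\lambda^{-2/3}$ is the counterpart of the bound $8\int\sigma^3$ for standard Gaussian noise [12].

We have no closed form for $\kappa$. The nearly optimal schemes come from the control problem and, unlike (2.2), are not explicit. The upper bounds cover the model of [4], but the least favourable volatilities depend on past quotes. We do not decide whether a smaller constant is attainable when such feedback is excluded or the volatility is smooth. For jumps and for the regression model we have proved the rate only.

## Appendix A. Proofs of Section 3

### A.1. Properties of the tracking problem

In this subsection $\sigma=\lambda=1$ and $b=0$. Under $\mathbb P_\mu$, the initial value $X_0$ has a fixed law $\mu$ with $\int e^{c|x|}\mu(dx)<\infty$. We write $\mathbb P_0$ when $X_0=0$. Put
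$$R=T^3,\qquad X^*=\sup_{t\le T}|X_t|,\qquad \Omega_T=\{X^*<R/2\}.$$
Then $\mathbb P_\mu(\Omega_T^c)\le Ce^{-cT}$. An $R$-bounded tracker has cost at most $(R+X^*)^2\big(T+4R^2\#\{j:Y_j\le R\}\big)$. Hence, for $T\ge2$,
$$\mathbb E_\mu\,\mathcal C_T(B)^2\le CT^C\quad\text{for every $R$-bounded }B.\tag{A.1}$$
We repeatedly use Minkowski's inequality for the square root of the expected cost.

**Lemma A.1.** *The following hold under $\mathbb P_\mu$, with $o(1)$ terms that are uniform as $T\to\infty$.*

*(a) Let $A^\flat$ have the form of a tracker, with a finite but possibly unbounded jump function which vanishes for $y>R$. Then some $R$-bounded $B$ satisfies $J_T(B)\le\mathbb E[\mathbf 1_{\Omega_T}\mathcal C_T(A^\flat)]+o(1)$.*

*(b) For every tracker $A$, some $R$-bounded $B$ satisfies $J_T(B)\le(1+o(1))J_T(A)+o(1)$.*

*In both cases the initial value $0$ is preserved.*

*Proof.* (a) Project $A^\flat$ onto $[-R,R]$. On $\Omega_T$ this increases neither part of the cost. Conditionally on $\Omega_T$, the points above $R$ form a homogeneous Poisson process independent of $X$ and of the other points. We can therefore replace them, as an input of the tracker, by one fixed configuration without increasing the expected cost on $\Omega_T$. The result is $R$-bounded, and (A.1) controls its cost on $\Omega_T^c$.

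(b) Write $A=A^\flat+H$, where $H$ collects the jumps at points above $R$. Let $\rho'$ be the minimum of $T$ and the exit time of $X$ from $(-R/2,R/2)$. Before $\rho'$ we have $\int_R^\infty(y-X_t)^{-2}dy\le2/R$. By Cauchy–Schwarz for the first bound and directly for the second,
$$\mathbb E\Big(\int_0^{\rho'}\!\!\int_R^\infty|a|\,dy\,dt\Big)^2\le\frac{2T}RJ_T(A),\qquad \mathbb E\int_0^{\rho'}\!\!\int_R^\infty a^2\,dy\,dt\le\frac4{R^2}J_T(A).$$
These control the compensator and the martingale part of $H$ up to $\rho'$. Thus $\mathbb E[\mathbf 1_{\Omega_T}\int_0^TH^2dt]\le CJ_T(A)/T$. Now apply Minkowski's inequality and (a). ∎

Next we show that the filter forgets its initial law. Given $X$, the points on $[0,s]$ have likelihood proportional to
$$\exp\Big(\int_0^sX_t\,dt\Big)\,\mathbf 1\big(X_{T_j}\le Y_j\text{ for all }T_j\le s\big)\tag{A.2}$$
with respect to a fixed Poisson law [13, Section 3.1]. For almost every configuration, a Brownian bridge with any given endpoints satisfies this constraint with positive probability. So the law of $(N|_{[0,1]},X_1)$ under $\mathbb P_\mu$ has a density $\ell'$ with respect to its law under $\mathbb P_0$.

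By the Markov property, the likelihood ratio of $N|_{[0,s]}$ for $s\ge1$ is $\ell_s=\mathbb E_0[\ell'\mid N|_{[0,s]}]$. Uniform integrability gives
$$\lim_{K\to\infty}\sup_{s\ge1}\mathbb P_\mu(\ell_s>K)=0.\tag{A.3}$$
Let $\pi_s^\mu$ and $\pi_s^0$ be the conditional laws of $X_s$ given $N|_{[0,s]}$ under the two measures.

**Lemma A.2.** *For $s,K\ge1$,*
$$\mathbb E_\mu\big[\mathbf 1(\ell_s\le K)\,\|\pi_s^\mu-\pi_s^0\|_{TV}\big]\le CKe^{-cs}.$$

*Proof.* We may assume $s$ is large. Draw $(X,N)$ on $[0,s]$ from $\mathbb P_\mu$. Given $N$, draw $X'$ independently from the posterior under $\mathbb P_0$. The pair $(X',N)$ then has law $\ell_s\mathbb P_0$.

Interchange the two paths after their first meeting, as in [10]. This preserves the law of two independent Brownian motions and the product of their likelihoods (A.2). Hence $\|\pi_s^\mu-\pi_s^0\|_{TV}$ is at most the conditional probability that $X$ and $X'$ do not meet.

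Call bin $k$ good for a path if the path stays within $K_0$ of $m_k$ on that bin. Under either measure these events are i.i.d., with probability at least $0.9$ for a suitable absolute constant $K_0$. So on $\{\ell_s\le K\}$, outside an event of probability $CKe^{-cs}$, at least $s/2$ bins are good for both paths.

Now condition on $N$, on $X'$ and on the values of $X$ at integer times. Call a bin eligible if it is good for $X'$ and $X_k,X_{k+1}\le m_k+K_0$. The pieces of $X$ on different bins are independent. Each is a Brownian bridge tilted by $\exp(\int X)$ and conditioned on a decreasing event. The tilt shifts the bridge upwards by a parabola of height $1/8$.

Gaussian vectors with nonnegative covariances are associated [11]. Applying this to finitely many constraints and passing to the limit, the conditioning can only increase the probability of $\{X_{k+1/2}<m_k-K_0\}$. On an eligible bin this probability is therefore at least some $c_0>0$. With $s/2$ eligible bins, the probability that $X>X'$ throughout is at most $(1-c_0)^{s/2}$. The event $X'>X$ is treated symmetrically. ∎

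*Proof of Proposition 3.3.*

**Existence of $\kappa$.** Condition on $X$ and $N$ up to time $s$, and shift by $X_s$. The continuation of a tracker is then again a tracker. So its conditional expected cost on $(s,T]$, which is a function $\chi$ of $(N|_{[0,s]},X_s)$, satisfies
$$\chi\ge v(T-s).\tag{A.4}$$
Thus $v$ is superadditive, and $v(T)/T$ converges to its supremum. The tracker that stays at $0$ until $\tau_2$ and then follows the scheme $p=1$ gives $v(T)\le C(1+T)$ by (2.4). Also $v(1)\ge\int_0^1\mathbb E\operatorname{Var}(X_t\mid N)\,dt>0$, since the posterior of $X_t$ has a density.

**Removing knowledge of the initial value.** We claim that for every $\mu$ there are bounded trackers $B$ on $[0,T]$ with $B_0=0$ and
$$\mathbb E_\mu\,\mathcal C_T(B)\le\kappa T/4+o(T).\tag{A.5}$$
By Lemma A.1 there is an $R$-bounded $A$ with $\mathbb E_0\,\mathcal C_T(A)\le\kappa T/4+o(T)$. Since $\int_0^T\mathbb E_0(X_t-A_t)^2dt\le CT$, some $s\in[T^{1/3},2T^{1/3}]$ has $\mathbb E_0A_s^2\le CT^{2/3}$.

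Fix $K$, and put $G=\{\ell_s\le K\}$ and $k=\lceil s\rceil$. Define a tracker $\tilde A$ which vanishes on $[0,s]$ and continues as follows:

- On $G$, it equals $A_t-A_s\mathbf 1(t<\tau_{k+1})$.
- On $G^c$, it stays at $0$ until $\tau_{k+2}$ and then follows the scheme $p=1$.

We bound its expected cost under $\mathbb P_\mu$. The interval $[0,s]$ costs $O(s^2)=o(T)$. By (2.4), the continuation on $G^c$ costs at most $CT\,\mathbb P_\mu(G^c)+Cs$. The correction $A_s\mathbf 1(t<\tau_{k+1})$ on $G$ changes the square root of the cost by at most
$$\big(C\,\mathbb E_\mu[\mathbf 1_GA_s^2]\big)^{1/2}\le\big(CK\,\mathbb E_0A_s^2\big)^{1/2}=o(\sqrt T).$$
It remains to bound $\mathbb E_\mu[\mathbf 1_G\chi]$, with $\chi$ computed for $A$. Cauchy–Schwarz, Lemma A.2 and (A.1) give
$$\mathbb E_\mu[\mathbf 1_G\chi]\le\mathbb E_0[\mathbf 1_G\ell_s\chi]+(\mathbb E_\mu\chi^2)^{1/2}(CKe^{-cs})^{1/2}=\mathbb E_0[\mathbf 1_G\ell_s\chi]+o(1).$$
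Because of (A.4), the factor $K$ multiplies only the excess cost:
$$\mathbb E_0[\mathbf 1_G\ell_s\chi]\le v(T-s)+K\,\mathbb E_0[\chi-v(T-s)]\le\kappa T/4+o(T).$$
Let $T\to\infty$ and then $K\to\infty$, using (A.3). Lemma A.1(b) then yields (A.5).

**Constructing the scheme.** For general $\vartheta$, measure time in units of $(\sigma\lambda)^{-2/3}$ and space in units of $\sigma(\sigma\lambda)^{-1/3}$. This gives the case $\sigma=\lambda=1$. So (A.5) holds under $\mathbb P_\vartheta$ with $\kappa$ replaced by $\kappa\sigma^{10/3}\lambda^{-2/3}$.

Apply it to the law $\mu$ of $X_3-m_0$, which has exponential tails. Choose $t\in[T-\sqrt T,T]$ with $\mathbb E(X_t-B_t)^2\le C\sqrt T$. Freeze $B$ at $t$ and put $p=\lceil t\rceil+3$. By (2.4), the rest of the cycle, including the jump to $m_p$, costs $O(\sqrt T)$. For large $T$ this scheme has the required property. ∎

### A.2. Asymptotic analysis of the estimator

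A **local statistic** is a fixed polynomial in the variables
$$\xi_k,\quad\eta_k,\quad X_{t_k}-A^i_{t_k},\quad\int_{I_k}(X-A^i)\,dt,\quad X_{t_{k+1}}-X_{t_k},\quad\int_{I_k}\sigma^2dt$$
for a fixed number of consecutive $k$. It depends on a time window of fixed length and is invariant under vertical shifts.

Under Assumption 3.1 all its moments are uniformly bounded. Indeed, (2.3) now bounds all moments of $\Gamma_k$. Moreover, only points whose marks are at most $C$ times one plus a finite sum of the $\Gamma_k$ contribute to $\xi_k$.

**Lemma A.3.** *Let $\Phi$ be a local statistic with window $[s,s']$. Let $\vartheta'$ be $\mathcal F_s$-measurable and within the bounds of Assumption 3.1. Compute $\Phi'$ from the same $W,\Pi$, with constant coefficients $\vartheta'$ and no drift. If the microscopic drift is bounded by $\bar b$, then*
$$\mathbb E|\Phi-\Phi'|\le\varpi\Big(\bar b+\mathbb E\int_s^{s'}|\vartheta_t-\vartheta'|^2dt\Big).$$
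*Here $\varpi$ is bounded, $\varpi(0+)=0$, and $\varpi$ depends only on the statistic and $C_0$. In particular $\vartheta\mapsto\mathbb E_\vartheta\Phi$ is continuous.*

*Proof.* Normalise $X_s=0$, and take any sequence of models along which the argument of $\varpi$ tends to zero. By the moment bounds it suffices to show that $\Phi-\Phi'\to0$ in probability.

The two boundaries become uniformly close, as do their quadratic variations. For each $K$,
$$\mathbb E\sum_{s<T_j\le s',\,U_j\le K}|\lambda_{T_j}-\lambda'|=K\,\mathbb E\int_s^{s'}|\lambda_t-\lambda'|\,dt\to0.$$
So with probability tending to one, the two configurations in the box $[s,s']\times[-K,K]$ have the same times, and their heights differ by $o_{\mathbb P}(1)$.

For large $K$, with probability uniformly close to one, the observable ingredients of $\Phi$ and $\Phi'$ are one fixed Borel function of these configurations. By iterating the compensation formula, the law of either configuration is bounded by the finite measure $\sum_rC_0^r\operatorname{Leb}_r$ on time-ordered $r$-tuples in the box. Lusin's theorem gives a compact set, with complement of arbitrarily small measure, on which this Borel function is uniformly continuous. The claim follows. ∎

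Let $\Phi_k$ be the translates of a local statistic. Take for $\vartheta'_k$ the average of $\vartheta$ over the unit interval preceding the window of $\Phi_k$, ignoring the first few $k$. Continuity of translations in $L^2[0,1]$, applied pathwise in the original time scale, gives
$$h\sum_k\mathbb E\int_{\text{window }k}|\vartheta_t-\vartheta_k'|^2dt\to0 .$$
Hence $h\sum_k\mathbb E|\Phi_k-\Phi'_k|\to0$. The variables $\Phi'_k-\mathbb E_{\vartheta'_k}\Phi$ are bounded in $L^2$, and orthogonal when their windows are disjoint. The blocks contain a growing number of cycles and shrink in original time. We conclude:

**(L)** *In original time, the step function given by the block averages of $\Phi_k$ converges to $\mathbb E_{\vartheta_t}\Phi$ in $L^q(dt\otimes\mathbb P)$ for every $q<\infty$. The same holds with the average over the preceding block.*

*Proof of Theorem 3.4.* Let $M^i=2\int(X-A^i_-)\sigma\,dW+D^i$, and write $\Delta_kM$ for increments over $I_k$. By (3.1), $\Delta_kM^i$ differs from a local statistic by a drift term which is $O(\sqrt h)$ in every $L^q$. Put
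$$\Sigma(\vartheta)=\frac1p\mathbb E_\vartheta[\Delta_kM\,\Delta_kM^\top],\qquad\beta^i(\vartheta)=\frac1p\mathbb E_\vartheta\int_{I_k}(X-A^i)\,dt .$$
The diagonal of $\Sigma$ agrees with the notation of Proposition 3.3.

Under $\mathbb P_\vartheta$ the sequence $\xi_k$ is stationary and 3-dependent. By (3.1), $\xi^i_k-p\sigma^2$ equals $\Delta_kM^i$ plus a telescoping term, so the long-run covariance of $\xi_k$ is $p\Sigma(\vartheta)$. Also $\mathbb E_\vartheta\eta_k=p\beta(\vartheta)$, since $Z_{t_{k+1}}$ is conditionally unbiased and $X$ is a martingale. The three statistics in (3.3) thus have means $p\beta$, $p\sigma^2$ and $p\Sigma$. By (L), $\hat\beta_l,\hat c_l,\hat\Sigma_l$ converge to $\beta(\vartheta_t),\sigma_t^2,\Sigma(\vartheta_t)$. It follows that $\hat V_n\to V$, with
$$\phi(\vartheta)=w^\top\Sigma w-4\sigma^2(w^\top\beta)^2,\qquad w=w(\Sigma(\vartheta)).$$
Since $\mathbb E_\vartheta[\Delta_kM\,\Delta_kX]=2p\sigma^2\beta$, we can also write
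$$p\,\phi(\vartheta)=\mathbb E_\vartheta\big(w^\top\Delta_kM-2w^\top\beta\,\Delta_kX\big)^2\ge4\sigma^2\int_{I_k}\mathbb E_\vartheta(X_t-w^\top A_t-w^\top\beta)^2dt.\tag{A.6}$$
This is positive for $\sigma>0$, because the posterior of $X_t$ has a density.

On $\mathcal B_l$ put $\bar A=w_l^\top A+\beta_l$. There are $O(h^{-1/4})$ blocks, each with boundary terms of order one. By (3.1),
$$n^{1/3}\Big(\widehat{IV}_n-\int_0^1\sigma_t^2dt\Big)=\sum_k\zeta_k+2h\int(X-\bar A)\,b\,dt+o_{\mathbb P}(1).$$
Here $\zeta_k=\sqrt h\,\big(w_l^\top\Delta_kM-2\beta_l\int_{I_k}\sigma\,dW\big)$ for $I_k\subset\mathcal B_l$. These are the increments of a martingale $M^n$.

The process $X-\bar A$ is bounded in $L^2$, and its block averages tend to zero by (L). Any bounded measurable process $f$ on the original time scale is approximated in $L^2$ by its block averages. Consequently
$$h\int(X_t-\bar A_t)f_{ht}\,dt\to0\quad\text{in }L^1.\tag{A.7}$$
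This removes the drift term.

We apply Jacod's theorem [9, Theorem 2.2.15]. For martingale differences it gives the asserted stable convergence under the following conditions, where sums run up to any fixed original time $t$ and convergence is in probability:

1. $\sum\mathbb E[\zeta_k^4\mid\mathcal F_{t_k}]\to0$;
2. $\sum\mathbb E[\zeta_k^2\mid\mathcal F_{t_k}]\to\int_0^t\phi(\vartheta_s)\,ds$;
3. $\sum\mathbb E[\zeta_k\Delta_k\tilde M\mid\mathcal F_{t_k}]\to0$ when $\tilde M$ is the original $W$ or a bounded martingale orthogonal to it.

The first holds since $\sum\mathbb E\zeta_k^4=O(h)$. The same bound lets us replace the second sum by $\sum\zeta_k^2$, which converges by (L) and (A.6). For $\tilde M=W$ we may likewise replace the third sum by $\langle M^n,W\rangle=2h\int(X-\bar A)\sigma\,dt$, which tends to zero by (A.7).

If $\tilde M$ is orthogonal to $W$, only jumps contribute to $[M^n,\tilde M]$. For $x>0$,
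$$\sum|\Delta M^n\Delta\tilde M|\le\frac{[\tilde M]}{x}\sup|\Delta M^n|+[M^n]^{1/2}\Big(\sum_{|\Delta\tilde M|\le x}(\Delta\tilde M)^2\Big)^{1/2}.$$
Doob's inequality on each cycle gives $\mathbb E\sup|\Delta M^n|^4=O(h)$. Also $\mathbb E[M^n]\le C$ and $[\tilde M]\in L^2$. The expectation of the right side therefore vanishes as $n\to\infty$ and then $x\to0$. This proves (i).

For (ii), Proposition 3.3, continuity and compactness give finitely many schemes with $\min_i\Sigma_{ii}\le(\kappa+\epsilon/2)\sigma^{10/3}\lambda^{-2/3}$ on $\Theta$. By convexity,
$$\phi\le w^\top\Sigma w\le\sum_iw_i\Sigma_{ii}\le\min_i\Sigma_{ii}+\gamma .$$
Take $\gamma$ small. ∎

## Appendix B. Proof of Theorem 4.1

*Proof of Proposition 4.2.*

**Step 1: exactly linear submodels.** Let $R=T^3$. Let $\rho$ be the minimum of $T$ and the exit time of $X$ from $(-R,R)$. Let $\omega_t$ be the finite configuration of observed points of height at most $R$ up to time $t$, and put
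$$O=(\omega_\rho,\rho,X_\rho).$$
Equip the finite time-ordered configurations in $(0,T)\times(-R,R)$ with Lebesgue measure $d\omega$, giving mass one to the empty configuration. Write $t(\omega)$ for the last time in $\omega$, with $t(\emptyset)=0$. Write $\omega\oplus(t,y)$ for $\omega$ with one point appended.

Under the model $\mathbb Q_0$ with $\sigma=1$, define $q_0$ by
$$\mathbb Q_0(\rho>t,\ X_t\in dx,\ \omega_t\in d\omega)=q_0(t,x;\omega)\,dx\,d\omega .$$
It starts from $\delta_0$, vanishes at $x=\pm R$, and solves
$$\partial_tq=\tfrac12q_{xx}-(R-x)q,\qquad q(t+,x;\omega\oplus(t,y))=q(t,x;\omega)\mathbf 1(x\le y).\tag{B.1}$$
It is a composition of Dirichlet Feynman–Kac kernels and indicators. So it is continuous and strictly positive on
$$\mathcal D=\{(t,x,\omega):\ t(\omega)<t<T,\ |x|<R\},$$
and smooth in $(t,x)$ there.

Take $\psi\in C_c^\infty(\mathcal D)$. The process
$$\Xi_t=\int_0^{t\wedge\rho}\frac{\psi_{xx}}{2q_0}(s,X_s;\omega_s)\,ds$$
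is bounded. Let $r$ be the density of the signed measure $\mathbb E_0[\Xi_t;\ \rho>t,\,X_t\in dx,\,\omega_t\in d\omega]$. Then $|r|\le Cq_0$. By the Markov property, $r$ is the Duhamel solution of (B.1) with zero initial value and additional source $\psi_{xx}/2$.

For small $|\epsilon|$ set
$$q_\epsilon=q_0+\epsilon r,\qquad \sigma_\epsilon^2=1+\epsilon\psi/q_\epsilon .$$
Then $q_\epsilon\ge q_0/2$ and $|\sigma_\epsilon-1|\le C|\epsilon|$. For each $\omega$, the coefficient $\sigma_\epsilon$ is smooth in $(t,x)$ and equals one outside a compact subset of $(t(\omega),T)\times(-R,R)$.

To construct $\mathbb Q_\epsilon$, take $W$ and an independent homogeneous planar Poisson process. Solve $dX=\sigma_\epsilon(t,X_t;\omega_{t-})\,dW$ from point to point until $\rho$, and use $\sigma=1$ afterwards. Observe the points above the graph. Their distances to the graph have compensator $dt\,du$, so this is a model of the form (1.1).

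The statistic $O$ depends only on $W$ and the planar points below $R$. Given $O$, the points above $R$ before $\rho$ are homogeneous Poisson, and the evolution after $\rho$ does not involve $\epsilon$. This proves property 1.

Since $\sigma_\epsilon^2q_\epsilon=q_\epsilon+\epsilon\psi$, we have
$$\partial_tq_\epsilon=\tfrac12(\sigma_\epsilon^2q_\epsilon)_{xx}-(R-x)q_\epsilon ,$$
with the initial, boundary and jump conditions of (B.1). This is the forward equation of $\mathbb Q_\epsilon$. By uniqueness for the uniformly parabolic Dirichlet problem and induction on the number of points, $q_\epsilon$ is the density of $(X_t,\omega_t)$ on $\{\rho>t\}$ under $\mathbb Q_\epsilon$.

The law of $O$ is obtained linearly from this density, as its terminal value and its flux through $\pm R$, where $\sigma_\epsilon=1$. By Duhamel's formula, the same operation applied to $r$ gives the measure $\mathbb E_0[\Xi_\rho;\,O\in\cdot\,]$. So property 2 holds with $S_\psi=\mathbb E_0[\Xi_\rho\mid O]$. Finally,
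$$\mathbb E_\epsilon[X]_T-T=\int_{\mathcal D}(\sigma_\epsilon^2-1)q_\epsilon=\epsilon\,\iota(\psi),\qquad \iota(\psi)=\int_{\mathcal D}\psi .$$

**Step 2: the influence function gives a parabola.** Optional stopping under $\mathbb Q_\epsilon$ shows that $\iota(\psi)=\mathbb E_0[(X_\rho^2-\rho)S_\psi]$. Let $F$ be the projection of $X_\rho^2-\rho$ onto the closure in $L^2$ of the linear space $\{S_\psi\}$. It is a centred function of $O$, and
$$\mathbb E_0[FS_\psi]=\iota(\psi),\qquad \mathbb E_0F^2=\sup_{S_\psi\ne0}\frac{\iota(\psi)^2}{\mathbb E_0S_\psi^2}.$$
It remains to prove
$$\liminf_{T\to\infty}T^{-1}\mathbb E_0F^2\ge\kappa.\tag{B.2}$$

Let $u(t,x;\omega)$ be the expectation of $F$ when the Markov process $(X,\omega)$ is restarted from $(x,\omega)$ at time $t\ge t(\omega)$. Then $u\in L^2(q_0)\subset L^2_{\rm loc}(\mathcal D)$. For all $\psi$,
$$\int_{\mathcal D}\psi=\mathbb E_0[F\,\Xi_\rho]=\tfrac12\int_{\mathcal D}u\,\psi_{xx}.$$
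Hence $u_{xx}=2$ in the sense of distributions, and almost everywhere
$$u(t,x;\omega)=x^2-2A(t;\omega)x+\tilde A(t;\omega)\tag{B.3}$$
with measurable coefficients $A,\tilde A$.

**Step 3: the vertex is a tracker.** Let $M$ be the càdlàg martingale $\mathbb E_0[F\mid\mathcal F_t]$, and put
$$\Delta(x,y)=u(t,x;\omega\oplus(t,y))-u(t,x;\omega),\qquad x<y<R .$$
By the strong Markov property, $\Delta(X_{T_j},Y_j)$ is the jump of $M$ at a point of $\omega_\rho$. So $\int_{\mathcal D}q_0\int_x^R\Delta^2dy\le\mathbb E_0F^2$. The backward equation
$$\partial_tu+\tfrac12u_{xx}+\int_x^R\Delta(x,y)\,dy=0\tag{B.4}$$
holds in distributions. For bounded $F$ it follows by conditioning on the next point. It extends to $F\in L^2$ by truncation, using the $L^2$ bounds on $u$ and $\Delta$.

Testing (B.4) with two functions of $x$ shows that, for almost every $\omega$, $A$ and $\tilde A$ have locally absolutely continuous versions on $(t(\omega),T)$. We use these versions. Between consecutive points and before $\rho$, the martingale $M_t$ equals $X_t^2-2AX_t+\tilde A$ for almost all $t$, and hence for all $t$ by right-continuity.

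Right-continuity of $M$ at the points gives the following. For almost every $\omega'=\omega\oplus(t,y)$ and almost every $x\in(-R,y)$, along almost every Brownian path starting from $x$ at time $t$,
$$X_s^2-2A(s;\omega')X_s+\tilde A(s;\omega')\longrightarrow u(t,x;\omega')\qquad(s\downarrow t).$$
Using two different values of $x$, we see that $A(t+;\omega')$ and $\tilde A(t+;\omega')$ exist. Thus (B.3) extends to $u(t,x;\omega')$ for almost every $x<y$. Consequently
$$\Delta(x,y)=\tilde a(y)-2x\,a(y),\qquad a(y)=A(t+;\omega\oplus(t,y))-A(t;\omega),$$
with $\tilde a$ defined in the same way from $\tilde A$. For almost every $(t,\omega)$, the bound on $\Delta$ shows that $a$ and $\tilde a$ are square integrable on each interval $(x,R)$ with $x>-R$.

With primes for time derivatives, (B.4) becomes
$$-2A'x+\tilde A'+1+\int_x^R\big(\tilde a(y)-2x\,a(y)\big)\,dy=0 .$$
Differentiating in $x$ gives $\tilde a(y)=2y\,a(y)-2g(y)$, where $g(y)=A'+\int_y^Ra$. Therefore $\Delta=2((y-x)a-g)$, and (3.2) yields
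$$\frac14\int_x^R\Delta(x,y)^2dy=\int_x^R(y-x)^2a(y)^2dy+(R-x)A'^2 .$$
Put $A_t=A(t+;\omega_t)$. The continuous part of $[M]$ has density $4(X_t-A_t)^2$ before $\rho$. Adding the jumps, we obtain
$$\frac14\mathbb E_0F^2\ge\mathbb E_0\int_0^\rho\Big((X_t-A_t)^2+\int_{X_t}^R(y-X_t)^2a_t(y)^2dy+(R-X_t)A_t'^2\Big)dt.\tag{B.5}$$

On the event $\Omega_T$ of Appendix A.1 we have $\rho=T$ and $R-X_t\ge R/2$. So $A'$ is square integrable there. In particular the deterministic limit $A(0+;\emptyset)$ exists. Let $A^\flat$ start from this value and jump by $a_{T_j}(Y_j)$ at the points below $R$, with $a=0$ wherever it is undefined. On $\Omega_T$ we have $A_t-A^\flat_t=\int_0^tA'_s\,ds$. By (B.5),
$$\mathbb E_0\Big[\mathbf 1_{\Omega_T}\int_0^T(A_t-A_t^\flat)^2dt\Big]\le\frac{2T^2}{R}\cdot\frac{\mathbb E_0F^2}4 .$$
Minkowski's inequality, (B.5) and Lemma A.1(a) now give
$$v(T)\le\big(1+\sqrt{2/T}\big)^2\,\frac{\mathbb E_0F^2}{4}+o(1).$$
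This proves (B.2). Property 3 follows for large $T$ and a suitable $\psi$. ∎

*Proof of Theorem 4.1.*

**Lower bound.** We use the original units. Fix $\delta>0$ and $\kappa'<\kappa$, and take the models of Proposition 4.2. Approximate $(\sigma^\circ,\lambda^\circ)$ within $\delta/2$ by a positive step function, with values $(\sigma_i,\lambda_i)$ on pieces of length $d_i$. Put
$$V'=\sum_id_i\sigma_i^{10/3}\lambda_i^{-2/3},\qquad h_i=(n\lambda_i\sigma_i)^{-2/3}.$$
On piece $i$, use $h_i$ as unit of time and $\sigma_i\sqrt{h_i}$ as unit of price. Concatenate $\lfloor d_i/(Th_i)\rfloor$ independent copies of $\mathbb Q_{\epsilon_i}$, where
$$\epsilon_i=z\,n^{-1/3}\sigma_i^{4/3}\lambda_i^{-2/3},\qquad |z|\le z_0 .$$
Use the constant coefficients on the remainder of the piece. For large $n$ all these models belong to $\mathcal M_\delta$.

The data are a randomisation, free of $z$, of the independent copies of $O$. Their Fisher information for $z$ tends to $V'\mathbb E_0S^2/T$, uniformly for $|z|\le z_0$. The mean of $\int_0^1\sigma_t^2dt$ is affine in $z$, with slope $n^{-1/3}(\iota V'/T+o(1))$. Its variance is $O(n^{2/3}\max_i h_i^2\epsilon_i^2)=O(n^{-4/3})$, so the target may be replaced by its mean.

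The van Trees inequality [6] bounds the Bayes risk from below by the squared slope divided by the sum of the mean Fisher information and the information of the prior. A smooth prior on $[-z_0,z_0]$ can be chosen with information $C/z_0^2$. Letting $n\to\infty$ and then $z_0\to\infty$ gives
$$\liminf_{n\to\infty}n^{2/3}\mathcal R_n(\delta)\ge\frac{\iota^2V'}{T\,\mathbb E_0S^2}\ge\kappa'V' .$$
Refine the step function and let $\kappa'\uparrow\kappa$.

**Upper bound.** Fix $\epsilon>0$. For each $t$, Proposition 3.3 provides a scheme for $\vartheta^\circ_t=(\sigma^\circ_t,\lambda^\circ_t)$. By Lemma A.3 there is a neighbourhood of $\vartheta^\circ_t$ such that, for large $n$,
$$p^{-1}\,\mathbb E(\Delta_kM)^2\le\kappa(\sigma_t^\circ)^{10/3}(\lambda_t^\circ)^{-2/3}+\epsilon$$
whenever the coefficients stay in this neighbourhood throughout the window of cycle $k$. Shrink the neighbourhood so that $\kappa\sigma^{10/3}\lambda^{-2/3}$ varies by at most $\epsilon$ on it.

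By compactness, $[0,1]$ splits into finitely many intervals such that, for small $\delta$, the coefficients of every model in $\mathcal M_\delta$ stay in one such neighbourhood on each interval. On each interval, sum $h\xi_k$ over the complete cycles of the corresponding scheme.

By (3.1), the error of this estimator has three parts, with bounds that are uniform over $\mathcal M_\delta$:

- a martingale whose variance is at most $h\big(\kappa\int_0^1(\sigma^\circ)^{10/3}(\lambda^\circ)^{-2/3}dt+2\epsilon+o(1)\big)$;
- a drift term whose $L^2$ norm is at most $C\delta\sqrt h$;
- boundary terms whose $L^2$ norm is $O(h)$.

Let $n\to\infty$, then $\delta\downarrow0$, and finally $\epsilon\downarrow0$. ∎

## References

[1] M. Bibinger. Inference on the intraday spot volatility from high-frequency order prices with irregular microstructure noise. arXiv:2301.01965.

[2] M. Bibinger, A. Grüber and M. Jirak. Asset-specific limit order microstructure noise: Parameter estimation and empirical evidence. arXiv:2608.05838.

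[3] M. Bibinger, N. Hautsch and A. Ristig. Jump detection in high-frequency order prices. arXiv:2403.00819.

[4] M. Bibinger, M. Jirak and M. Reiß (2016). Volatility estimation under one-sided errors with applications to limit order books. *Ann. Appl. Probab.* 26, 2754–2790.

[5] S. Delattre, C. Y. Robert and M. Rosenbaum (2013). Estimating the efficient price from the order flow: a Brownian Cox process approach. *Stochastic Process. Appl.* 123.

[6] R. D. Gill and B. Y. Levit (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.

[7] A. Gloter and J. Jacod (2001). Diffusions with measurement errors. I. Local asymptotic normality. *ESAIM Probab. Stat.* 5.

[8] J. Jacod, Y. Li, P. A. Mykland, M. Podolskij and M. Vetter (2009). Microstructure noise in the continuous case: the pre-averaging approach. *Stochastic Process. Appl.* 119.

[9] J. Jacod and P. Protter (2012). *Discretization of Processes.* Springer.

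[10] S. Karlin and J. McGregor (1959). Coincidence probabilities. *Pacific J. Math.* 9.

[11] L. D. Pitt (1982). Positively correlated normal variables are associated. *Ann. Probab.* 10.

[12] M. Reiß (2011). Asymptotic equivalence for inference on the volatility from noisy observations. *Ann. Statist.* 39.

[13] M. Reiß and L. Selk (2017). Efficient estimation of functionals in nonparametric boundary models. *Bernoulli* 23.

[14] C. Y. Robert and M. Rosenbaum (2012). Volatility and covariation estimation when microstructure noise and trading times are endogenous. *Math. Finance* 22.

[15] A. W. van der Vaart (1991). On differentiable functionals. *Ann. Statist.* 19.

[16] B. Zhou (1996). High-frequency data and volatility in foreign-exchange rates. *J. Bus. Econom. Statist.* 14.
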